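\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bs}[1]{{\boldsymbol #1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\title[The number of collisions in the Kac walk]
{Large time rate function for the number of collisions in the Kac walk:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Basile,
Benedetto, Bertini and Heydecker on the large time
$\Gamma$-convergence of the rate function for the number of collisions
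in the hard sphere Kac walk. It rests on an entropy inequality, obtained
from a single test function, and on an explicit collision flux which
drives the velocity distribution along a straight line. No result on
solutions of the Boltzmann equation is used. The argument also identifies
the limit: it is the convex envelope of the cost of time independent
paths, and it is strictly positive exactly above the typical number of
collisions. The second order asymptotics follow from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

The Kac walk is a stochastic model of a dilute, spatially homogeneous
gas. When the number $N$ of particles is large, its velocity distribution
follows the Boltzmann equation. Deviations from this behaviour during a
time interval $[0,T]$ are measured by a rate function, which depends on
the path of the distribution and on the flux of collisions
\cite{Le,BBBC2,He}.

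Basile, Benedetto, Bertini and Heydecker \cite{BBBH} studied, for hard
spheres, the least cost $\ms I_{e,T}(q)$ of producing $q$ collisions per
particle and unit time when the energy per particle is $e$. Their main
theorem states that $T^{-1}\ms I_{e,T}$ $\Gamma$-converges to a function
$i_e$, defined by minimising over closed paths. This function does not
depend on the base point of the paths, is convex, and vanishes up to the
typical value $\bar q_e$. They also bound $i_e$ from both sides, and find
the limit of $\ms I_{e,T}$ itself for equilibrium initial data.

The proof in \cite{BBBH} has two substantial ingredients. One is the
chain rule for the entropy along paths of finite cost, obtained by
regularising path and flux in velocity and in time, and showing that the
cost converges. The other is a controllability theorem. It uses the
chain rule, the energy increasing solutions of Lu and Wennberg
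\cite{LuW}, and the exponential trend to equilibrium for the Boltzmann
equation.

Here we prove the four results just described without these tools. We
show that $i_e$ is the Legendre transform of an explicit static
variational problem, by means of two elementary statements. The first is
an inequality, which replaces the chain rule. We regularise only a test
function, and never the flux, so that no convergence of costs has to be
proved. The second concerns controllability. Every density of finite
entropy is joined at finite cost to any bounded density with a polynomial
lower bound by \emph{linear interpolation}, with a time independent flux
given by a geometric series. The resulting formula for $i_e$ shows
moreover that $i_e(q)>0$ for all $q>\bar q_e$; in \cite{BBBH} this is
obtained only for large $q$. We do not reprove the chain rule, nor the
quantitative form of controllability in \cite[Theorem~4.1]{BBBH}, since
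neither is needed.

Several ideas are borrowed. The static fluxes of Section~\ref{s:first},
and the formal test function $\gamma+\frac12\log(f'f_*'/ff_*)$, come from
the proof of \cite[Theorem~2.5]{BBBH}. The commutation of Gaussian
smoothing with collisions is classical, and is exploited in
\cite{Er,BBBC2,BBBH}. Linear paths are used in \cite{AAPR} to leave the
boundary of the state space of a jump process, and paths of finite cost
which send energy to infinity appear in \cite{BBBC1}. Convex envelopes of
static costs are familiar from current fluctuations in lattice gases
\cite{BDGJL}. Finally, our formula for $i_e$ is a mean field analogue of
the variational principle for the activity of a reversible Markov chain,
see \cite{GJL}.

\section{Background and results}

\subsection*{Microscopic model and empirical observables}
Fix $d\ge2$ and $e>0$. A collision is a point $(v,v_*,\omega)$ of
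$\bb R^d\times\bb R^d\times\bb S_{d-1}$, a space which we endow with the
measure $\de\lambda=\de v\de v_*\de\omega$. The outgoing velocities and
the collision kernel are
\[
v'=v+(\omega\cdot(v_*-v))\omega,\qquad
v_*'=v_*-(\omega\cdot(v_*-v))\omega,\qquad
B=\tfrac12|(v-v_*)\cdot\omega| .
\]
For fixed $\omega$, the map $(v,v_*)\mapsto(v',v_*')$ is a linear isometry
of $\bb R^{2d}$. The involution
$\Upsilon(v,v_*,\omega)=(v',v_*',\omega)$ preserves $\lambda$, $B$ and
$|v|^2+|v_*|^2$. It changes the sign of
\[
\bar\nabla\chi=\chi(v')+\chi(v_*')-\chi(v)-\chi(v_*).
\]
As usual, $f,f_*,f',f_*'$ stand for the values of $f$ at $v,v_*,v',v_*'$.

In the Kac walk each pair of particles collides at rate
$N^{-1}B\de\omega$. The empirical distribution of the velocities lies in
the set $\ms P_e$ of centred probabilities $\mu$ on $\bb R^d$ with
$\mu(|v|^2/2)\le e$, which is convex and weakly compact. We identify
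absolutely continuous measures with their densities. The collisions in
$[0,T]$ are recorded by a \emph{flux}, that is, a finite measure in the
variables $(t,v,v_*,v',v_*')$, symmetric under $v\leftrightarrow v_*$ and
under $v'\leftrightarrow v_*'$. A finite measure in the variables
$(t,v,v_*,\omega)$ defines a flux, by push forward and symmetrisation.

\subsection*{The rate function in a fixed time window}
Let $\ms S_{e,T}$ consist of the pairs $(\bs\pi,\bs Q)$, called paths,
where $\bs\pi=(\pi_t)_{t\in[0,T]}$ is c\`adl\`ag in $\ms P_e$, $\bs Q$ is
a flux, and
\begin{equation}\label{bal}
\pi_T(\chi_T)-\pi_0(\chi_0)-\int_0^T\!\pi_t(\partial_t\chi_t)\de t
=\bs Q(\bar\nabla\chi),\qquad \chi\in C^1_{\rm b}([0,T]\times\bb R^d).
\end{equation}
Let $\bs Q^\pi=\de t\,Q^{\pi_t}$ be the flux defined by
$\frac12B\de t\,\pi_t(\de v)\pi_t(\de v_*)\de\omega$. If $\bs\pi$ is
continuous and $\bs Q=h\,\bs Q^\pi$, the dynamical cost is
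\[
J_{e,T}(\bs\pi,\bs Q)=\bs Q^\pi(h\log h-h+1),
\]
and it is $+\infty$ otherwise. Costs add when paths are concatenated. We
use two further properties. Since $hF\le h\log h-h+\ee^F$,
\begin{equation}\label{young}
\bs Q(F)\le J_{e,T}(\bs\pi,\bs Q)+\bs Q^\pi(\ee^F-1)
\end{equation}
for each measurable $F$ which is nonnegative or $\bs Q$-integrable. Next,
suppose that $\bs\pi$ is continuous, with densities $f_t$, and that
$\bs Q$ is defined by $a_t\de t\de\lambda$. Then, by Jensen's inequality,
\begin{equation}\label{jensen}
J_{e,T}(\bs\pi,\bs Q)\le\int_0^T\!\de t\int\!\de\lambda\,
\Big[a_t\log\frac{2a_t}{Bf_tf_{t*}}-a_t+\frac12Bf_tf_{t*}\Big].
\end{equation}

Let $M_{e'}$ be the centred Maxwellian with energy $e'$, and
$M_0=\delta_0$. For a density $f\in\ms P_e$ set
\[
H(f)=\int f\log f\de v-\int M_e\log M_e\de v ,
\]
and set $H=+\infty$ on measures without a density. The functional $H$ is
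nonnegative, convex and lower semicontinuous on $\ms P_e$, and
$H(M_{e'})=\frac d2\log(e/e')$.

The initial condition is described by a probability $m\in\ms P_e$ and a
constant $\gamma_0^*\in(0,+\infty]$, through the cost
\[
H_e(\mu|m)=\Ent(\mu|m)+\gamma_0^*\big[e-\mu(|v|^2/2)\big].
\]
For $m=M_e$ one has $\gamma_0^*=d/(2e)$ and $H_e(\cdot|M_e)=H$. We assume
only that \emph{$m$ has energy $e$ and a bounded density}. Both hold in
the setting of \cite{BBBH}, where the energy is so normalised and, by
Assumption~2.1(iii) there, $m$ has an integrable Fourier transform. It
follows that
\begin{equation}\label{m}
H_e(m|m)=0,\qquad H\le H_e(\cdot|m)+C_m
\end{equation}
for a finite constant $C_m$. The rate function for the number of
collisions is
\[
\ms I_{e,T}(q|m)=\inf\big\{H_e(\pi_0|m)+J_{e,T}(\bs\pi,\bs Q):\
(\bs\pi,\bs Q)\in\ms S_{e,T},\ \bs Q(1)=Tq\big\},\qquad q\ge0 .
\]

\subsection*{Main results}
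For $\mu\in\ms P_e$ with $H(\mu)<+\infty$ and $q>0$, let
\[
L_T(q|\mu)=\inf\big\{J_{e,T}(\bs\pi,\bs Q):\
(\bs\pi,\bs Q)\in\ms S_{e,T},\ \pi_0=\pi_T=\mu,\ \bs Q(1)=Tq\big\}.
\]
Following \cite{BBBH}, define
\[
i_e(q|\mu)=\inf_{T>0}T^{-1}L_T(q|\mu),\qquad
i_e(0|\mu)=\liminf_{q\downarrow0}i_e(q|\mu).
\]
For $\mu\in\ms P_e$ and for a density $f\in\ms P_e$, set
\[
R_2(\mu)=\frac12\int B\,\mu(\de v)\mu(\de v_*)\de\omega,\qquad
R_4(f)=\frac12\int B\sqrt{ff_*f'f_*'}\de\lambda .
\]
The functional $R_2$ is a constant multiple of
$\int|v-v_*|\,\mu(\de v)\mu(\de v_*)$, so it is bounded and continuous on
$\ms P_e$. By the Cauchy--Schwarz inequality $R_4\le R_2$, with equality
for Maxwellians. The typical number of collisions is $\bar q_e=R_2(M_e)$,
and by scaling $R_2(M_{e'})=\bar q_e\sqrt{e'/e}$. Finally, let
\begin{equation}\label{Lambda}
\Lambda(\gamma)=\sup_{f\in\ms P_e}\big\{\ee^\gamma R_4(f)-R_2(f)\big\},
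\qquad
\Lambda^*(q)=\sup_{\gamma\in\bb R}\big\{\gamma q-\Lambda(\gamma)\big\}.
\end{equation}
Here and below, the letter $f$ ranges over densities.

The next statement contains the main theorem of \cite{BBBH}, Theorem~2.3,
together with Proposition~2.2 of that paper.

\begin{theorem}\label{t:main}
The function $\Lambda^*$ is finite, convex and continuous on
$[0,+\infty)$, and vanishes on $[0,\bar q_e]$. For each $\mu\in\ms P_e$
with $H(\mu)<+\infty$ we have $i_e(\cdot|\mu)=\Lambda^*$, and
\begin{equation}\label{limL}
\lim_{T\to\infty}T^{-1}L_T(q|\mu)=\Lambda^*(q),\qquad q>0 .
\end{equation}
Write $i_e=\Lambda^*$. As $T\to\infty$, the family
$T^{-1}\ms I_{e,T}(\cdot|m)$ is equi-coercive and $\Gamma$-converges to
$i_e$ on $[0,+\infty)$. That is:
\begin{itemize}
\item[(i)] for each $\ell>0$, the sets
$\{T^{-1}\ms I_{e,T}(\cdot|m)\le\ell\}$, $T\ge1$, lie in a common compact
set;
\item[(ii)] if $q_T\to q$, then
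$\liminf_T T^{-1}\ms I_{e,T}(q_T|m)\ge i_e(q)$;
\item[(iii)] for each $q\ge0$ there are $q_T\to q$ with
$\limsup_T T^{-1}\ms I_{e,T}(q_T|m)\le i_e(q)$.
\end{itemize}
\end{theorem}

We next sharpen \cite[Theorem~2.5]{BBBH}. For $q>0$ let
\[
S_f(q)=q\log\frac q{R_4(f)}-q+R_2(f),\qquad
i_e^+(q)=\inf_{f\in\ms P_e}S_f(q),\qquad
\hat q_e=\sup_{f\in\ms P_e}R_4(f).
\]
Let also $i_e^-(q)=q\log(q/\hat q_e)-q+\hat q_e$ for $q>\hat q_e$, and
$i_e^-(q)=0$ otherwise.

\begin{theorem}\label{t:static}
On $(0,+\infty)$, the function $i_e$ is the convex envelope of $i_e^+$, and
$i_e^-\le i_e\le i_e^+$. Moreover $\hat q_e>\bar q_e$, and $i_e(q)>0$ for
every $q>\bar q_e$.
\end{theorem}

The last result is \cite[Theorem~2.6]{BBBH}. Set
$j_e(q)=d\log(\bar q_e/q)$ for $0<q\le\bar q_e$, and $j_e(q)=+\infty$ for
all other $q\ge0$.

\begin{theorem}\label{t:second}
As $T\to\infty$, the family $\ms I_{e,T}(\cdot|M_e)$ is equi-coercive and
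$\Gamma$-converges to $j_e$ on $[0,+\infty)$.
\end{theorem}

\section{Reversibility}\label{s:rev}

Reversibility enters the proof through an inequality which bounds the
number of collisions and the increase of $H$ at once. For $0<\theta<1$ let
\[
G_\theta(f)=\frac12\int B\,(ff_*)^{1-\theta}(f'f_*')^\theta\de\lambda .
\]
Then $G_{1/2}=R_4$ and, by H\"older's inequality, $G_\theta\le R_2$. Only
$\theta=1/2$ is needed for Theorem~\ref{t:main}.

\begin{proposition}\label{p:ent}
Let $\gamma\in\bb R$, $0<\theta<1$, and let
$(\bs\pi,\bs Q)\in\ms S_{e,T}$ satisfy
$H(\pi_0)+J_{e,T}(\bs\pi,\bs Q)<+\infty$. Then
\begin{equation}\label{ent}
\gamma\bs Q(1)+\theta\big[H(\pi_T)-H(\pi_0)\big]\le
J_{e,T}(\bs\pi,\bs Q)
+T\sup_{f\in\ms P_e}\big\{\ee^\gamma G_\theta(f)-R_2(f)\big\}.
\end{equation}
If $\sup_tH(\pi_t)<\ell$, the supremum can be restricted to
$\{H(f)\le\ell\}$.
\end{proposition}

We first fix a regularisation. Let $p(v)=c_1(c_2+|v|)^{-d-3}$ be a
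probability density, with $c_2>0$ so small that $p\in\ms P_e$. Denote by
$\ms D$ the set of bounded densities $f\in\ms P_e$ such that $f\ge cp$ for
some $c>0$. For such a density, $|\log f(v)|\le C_f\log(2+|v|)$.

For $0<\eps<1/2$, let $g_\eps(v,\cdot)$ be the density of
$\sqrt{1-\eps}\,v+\sqrt\eps\,Z$, where $Z$ has law $M_e$. For
$\mu\in\ms P_e$ set
\[
\mu^\eps(w)=(1-\eps)\int\mu(\de v)\,g_\eps(v,w)+\eps p(w).
\]
Then $\mu^\eps\in\ms D$ and, uniformly in $\mu$,
\begin{equation}\label{reg}
|R_2(\mu^\eps)-R_2(\mu)|\le C\sqrt\eps,\qquad
H(\mu^\eps)\le H(\mu)+C\eps .
\end{equation}
The first bound holds because the definition couples $\mu$ and $\mu^\eps$
at mean distance $O(\sqrt\eps)$. For the second, the dilation adds
$-\frac d2\log(1-\eps)$ to $\int f\log f$, convolution does not increase
this integral, and $H$ is convex and nonnegative.

As $\eps\to0$, $\mu^\eps\to\mu$ weakly, and $f^\eps\to f$ in $L^1$ for each
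density $f$. Fatou's lemma then gives $R_4(f)\le\liminf_\eps R_4(f^\eps)$.
Together with \eqref{reg}, this shows that
\begin{equation}\label{LD}
\Lambda(\gamma)=\sup_{f\in\ms D}\big\{\ee^\gamma R_4(f)-R_2(f)\big\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:ent}]
Set $u_t=\pi_t^\eps$ and
$\chi_t(v)=\int g_\eps(v,w)\log u_t(w)\de w$. We will apply \eqref{young}
to $F=\gamma+\theta\bar\nabla\chi$.

\subsubsection*{Step 1. The linear term}
By \eqref{young} and the energy bound,
\[
\bs Q\big(\log(1+|v|+|v_*|)\big)\le
J_{e,T}(\bs\pi,\bs Q)+\bs Q^\pi(|v|+|v_*|)<+\infty .
\]
Moreover $|v'|,|v_*'|\le|v|+|v_*|$ holds $\bs Q$-a.e. Since
$\eps p\le u_t\le C_\eps$,
\[
\int g_\eps(v,w)\big(1+|\log u_t(w)|\big)\de w\le C_\eps'\log(2+|v|).
\]
These bounds show that $F$ is $\bs Q$-integrable, and they justify the use
of Fubini's theorem below.

As the cost is finite, $\bs\pi$ is continuous and $\bs Q=\de t\,Q_t$. By
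\eqref{bal}, for each $w$ the positive function $t\mapsto u_t(w)$ is
absolutely continuous, with derivative
$(1-\eps)Q_t(\bar\nabla g_\eps(\cdot,w))$. Multiply by $1+\log u_t(w)$ and
integrate, first in $t$ and then in $w$. Since $\bar\nabla1=0$, we get
\begin{equation}\label{lin}
H(u_T)-H(u_0)=(1-\eps)\,\bs Q(\bar\nabla\chi).
\end{equation}

\subsubsection*{Step 2. The exponential term}
Fix $t$, and write $u=u_t$ and $\rho=u'u_*'/(uu_*)$. Take independent
variables $V,V_*$ with law $\pi_t$ and $Z,Z_*$ with law $M_e$, and set
\[
(W,W_*)=\sqrt{1-\eps}\,(V,V_*)+\sqrt\eps\,(Z,Z_*).
\]
The density of $(W,W_*)$ is at most $(1-\eps)^{-2}uu_*$. For fixed
$\omega$ the collision map is a linear isometry, so it preserves the law of
$(Z,Z_*)$. Hence
\[
\bar\nabla\chi_t(V,V_*,\omega)
=\bb E\big[\log\rho(W,W_*,\omega)\,\big|\,V,V_*\big].
\]
By Jensen's inequality,
\[
Q^{\pi_t}\big(\ee^{\theta\bar\nabla\chi_t}\big)\le
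\frac12\int\!\de\omega\;
\bb E\big[B(V,V_*,\omega)\,\rho(W,W_*,\omega)^\theta\big].
\]
Now insert the triangle inequality
\[
\sqrt{1-\eps}\,B(V,V_*,\omega)\le B(W,W_*,\omega)+\sqrt\eps\,|Z-Z_*| .
\]
The first term contributes at most $(1-\eps)^{-5/2}G_\theta(u)$. The second
contributes $O(\sqrt\eps)$ by H\"older's inequality, because $Z-Z_*$ has
all moments and
\[
\int\!\de\omega\;\bb E\,\rho(W,W_*,\omega)
\le4\int u'u_*'\de\lambda=4\int\!\de\omega .
\]
Recall that $G_\theta\le R_2$ is bounded and that
$Q^{\pi_t}(1)=R_2(\pi_t)$. Using \eqref{reg}, we obtain
\begin{equation}\label{expo}
Q^{\pi_t}\big(\ee^{F_t}-1\big)\le
\ee^\gamma G_\theta(u_t)-R_2(u_t)+C\sqrt\eps,
\end{equation}
where $C$ depends only on $d,e,\gamma,\theta$.

\subsubsection*{Step 3. Conclusion}
Insert \eqref{lin} and \eqref{expo} in \eqref{young}, and let $\eps\to0$.
Since $H(u_0)\le H(\pi_0)+C\eps$ and $\liminf_\eps H(u_T)\ge H(\pi_T)$, we
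get \eqref{ent}. If $\sup_tH(\pi_t)<\ell$, then \eqref{reg} gives
$H(u_t)\le\ell$ for all $t$ once $\eps$ is small. This proves the last
assertion.
\end{proof}

\section{Controllability of the Boltzmann equation}\label{s:con}

\begin{theorem}\label{t:con}
Let $\mu\in\ms P_e$ with $H(\mu)<+\infty$, and let $f\in\ms D$. Then
$\ms S_{e,1}$ contains a path of finite cost from $\mu$ to $f$, and one
from $f$ to $\mu$.
\end{theorem}

Passing through $p$, one can thus join any two elements of $\ms P_e$ with
finite entropy, whether or not they have the same energy.

\subsubsection*{Strategy of the proof}
Along the segment from $\mu$ to $f$ the density is at least $ctp$, and
$\log t$ is integrable at $0$. It is therefore enough to find a flux with
divergence $f-\mu$, finite entropy and a logarithmic moment. A collision
with a partner at distance of order $s$ replaces $f-\mu$ by its convolution
with a kernel of width $s$. As $f-\mu$ has zero integral, this convolution
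is small for large $s$, and we iterate.

\begin{lemma}\label{l:div}
Let $\phi\in L^1(\bb R^d)$ satisfy $\int\phi\de v=0$ and
$\int|\phi|\,(|v|+\log^+|\phi|)\de v<+\infty$. There is a function
$a(v,v_*,\omega)\ge0$, vanishing on $\{B<1\}$, such that
\begin{equation}\label{abound}
\int a\,\big[(1+|v|^2+|v_*|^2)^{1/4}+\log^+a\big]\de\lambda<+\infty
\end{equation}
and $\int a\,\bar\nabla\chi\de\lambda=\int\phi\chi\de v$ for every bounded
measurable $\chi$.
\end{lemma}

\begin{proof}
\leavevmode
\subsubsection*{Step 1. One collision}
For $z=v_*-v$, write $z_\parallel=(z\cdot\omega)\omega$ and
$z_\perp=z-z_\parallel$, so that $v'=v+z_\parallel$ and $v_*'=v+z_\perp$.
Choose a smooth $\beta\ge0$, supported in $[1,2]$, such that
\[
\alpha(z,\omega)=\beta(|z_\parallel|)\,\beta(|z_\perp|)
\]
is a probability density with respect to $\de z\de\omega$. Under $\alpha$,
the vectors $z_\parallel$, $z_\perp$ and $z$ have smooth, compactly
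supported densities $\psi_\parallel$, $\psi_\perp$ and $\psi_\circ$.
Indeed, by rotation invariance the first two are multiples of
$|x|^{1-d}\beta(|x|)$ and $|x|^{-1}\beta(|x|)$, while the third is
$\int\alpha(x,\omega)\de\omega$. Set
\[
\psi=\psi_\parallel+\psi_\perp-\psi_\circ,\qquad
\psi_s(x)=s^{-d}\psi(x/s),\qquad
\alpha_s(z,\omega)=s^{-d}\alpha(z/s,\omega).
\]
For $\varphi\in L^1(\bb R^d)$, the definition of $\bar\nabla$ gives
\begin{equation}\label{one}
\int\varphi(v)\,\alpha_s(v_*-v,\omega)\,\bar\nabla\chi\de\lambda
=\int(\psi_s*\varphi-\varphi)\,\chi\de v .
\end{equation}

There is $K\ge1$ such that
$\int(1+|v|)\,|\psi(v-w)-\psi(v)|\de v\le K|w|$ for all $w$. For $|w|\le1$
this follows from the mean value theorem, and for $|w|>1$ from the triangle
inequality. If $\int\varphi\de v=0$, then
$\psi_s*\varphi=\int\varphi(w)[\psi_s(\cdot-w)-\psi_s]\de w$. By scaling,
we then have
\begin{equation}\label{contr}
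\int(s+|v|)\,|\psi_s*\varphi|\de v\le K\int|v|\,|\varphi|\de v .
\end{equation}

\subsubsection*{Step 2. Iteration}
Let $s_k=(2K)^{2k}$, $\phi_0=\phi$ and $\phi_k=\psi_{s_k}*\phi_{k-1}$.
Each $\phi_k$ has zero integral, so \eqref{contr} gives by induction
$\int(s_k+|v|)|\phi_k|\de v\le CK^k$. Hence
\begin{equation}\label{geom}
\int(s_k+|v|)^{1/2}|\phi_k|\de v\le Cs_k^{-1/2}K^k=C2^{-k},\qquad k\ge0.
\end{equation}
Define
\[
A(v,v_*,\omega)=-\sum_{k\ge1}\phi_{k-1}(v)\,\alpha_{s_k}(v_*-v,\omega).
\]
On the support of the $k$-th term, $s_k\le|z_\parallel|\le2s_k$ and
$|z|\le3s_k$. These supports are therefore disjoint, and contained in
$\{B\ge1\}$. On the $k$-th one we have
$(1+|v|^2+|v_*|^2)^{1/4}\le C(s_{k-1}+|v|)^{1/2}$, so \eqref{geom} yields
\[
\int|A|\,(1+|v|^2+|v_*|^2)^{1/4}\de\lambda<+\infty .
\]
The first term of the series is bounded by $C|\phi(v)|$. The others are
uniformly bounded, because
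$\|\phi_k\|_\infty\le\|\psi\|_\infty\|\phi_{k-1}\|_1$ for $k\ge1$. Thus
$\int|A|\log^+|A|\de\lambda<+\infty$. Finally, by \eqref{one} and
\eqref{geom},
\[
\int A\,\bar\nabla\chi\de\lambda
=\sum_{k\ge1}\int(\phi_{k-1}-\phi_k)\,\chi\de v=\int\phi\chi\de v .
\]
To obtain a nonnegative function, reverse the collisions which have
negative weight. By the invariance properties of $\Upsilon$, the function
$a=A^++A^-\circ\Upsilon$ meets all the requirements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:con}]
Since $\mu$ has finite entropy and energy, and $f$ is bounded,
Lemma~\ref{l:div} applies to $\phi=f-\mu$. Let $\pi_t$ have density
$f_t=(1-t)\mu+tf$, and let $\bs Q$ be defined by $a\de t\de\lambda$. Then
$\bs\pi$ is continuous in $\ms P_e$, and \eqref{bal} holds by an
integration by parts in $t$. On $\{a>0\}$ we have $B\ge1$, and
$f_t\ge ctp$ everywhere. So, on that set,
\[
\log\frac{2a}{Bf_tf_{t*}}\le
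\log^+a+2\log\frac1t+C\log(2+|v|^2+|v_*|^2).
\]
By \eqref{jensen} and \eqref{abound}, the cost is finite. The same bound
applies to the return path, given by $f_{1-t}$ and $a\circ\Upsilon$.
\end{proof}

\section{First order asymptotics}\label{s:first}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\mu\in\ms P_e$ with $H(\mu)<+\infty$.

\subsubsection*{Step 1. Lower bounds}
Take $\theta=1/2$ in Proposition~\ref{p:ent} and optimise in $\gamma$. For
a path with $\bs Q(1)=Tq$ and finite initial entropy and cost, this gives
\[
T\Lambda^*(q)\le J_{e,T}(\bs\pi,\bs Q)+\tfrac12\big[H(\pi_0)-H(\pi_T)\big].
\]
By \eqref{m} and $H\ge0$, it follows that for all $T>0$
\begin{equation}\label{low}
L_T(q|\mu)\ge T\Lambda^*(q),\qquad
\ms I_{e,T}(q|m)\ge T\Lambda^*(q)-C_m .
\end{equation}

\subsubsection*{Step 2. Static paths}
Let $\bar\imath(q)=\limsup_TT^{-1}L_T(q|\mu)$. We claim that
\begin{equation}\label{stat}
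\bar\imath(r)\le S_f(r),\qquad f\in\ms D,\ r>0 .
\end{equation}
The function $a=\frac r{2R_4(f)}B\sqrt{ff_*f'f_*'}$ has integral $r$ and is
invariant under $\Upsilon$. Hence $\int a\,\bar\nabla\chi\de\lambda=0$ for
bounded $\chi$. The same holds for $\chi=\log f$, the integral being
absolutely convergent because $a\le CB(ff_*+f'f_*')$ and $\log f$ grows
logarithmically. Therefore $\pi_t=f$ and $a\de t\de\lambda$ define a path.
Since
\[
\log\frac{2a}{Bff_*}=\log\frac r{R_4(f)}+\frac12\bar\nabla\log f ,
\]
\eqref{jensen} bounds its cost per unit time by $S_f(r)$.

Now go from $\mu$ to $f$ by Theorem~\ref{t:con}, stay at $f$ for a time
$T-2$, and return to $\mu$. Let $n$ be the total mass of the two connecting
fluxes. For large $T$, use in the middle part the rate
$r_T=(Tr-n)/(T-2)>0$, so that $\bs Q(1)=Tr$. Then
$L_T(r|\mu)\le C+(T-2)S_f(r_T)$, and \eqref{stat} follows.

\subsubsection*{Step 3. Duality}
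Concatenating closed paths based at $\mu$ gives, for $0<\tau<1$,
\[
L_T(\tau q_1+(1-\tau)q_2|\mu)\le
L_{\tau T}(q_1|\mu)+L_{(1-\tau)T}(q_2|\mu).
\]
So $\bar\imath$ is convex on $(0,+\infty)$, and it is finite by
\eqref{stat}. Fix $q>0$, and let $\gamma$ be the slope of a supporting line
at $q$. For $f\in\ms D$, apply \eqref{stat} with $r=\ee^\gamma R_4(f)$:
\[
\bar\imath(q)-\gamma q\le\bar\imath(r)-\gamma r\le S_f(r)-\gamma r
=R_2(f)-\ee^\gamma R_4(f).
\]
By \eqref{LD}, $\bar\imath(q)\le\gamma q-\Lambda(\gamma)\le\Lambda^*(q)$.
Together with \eqref{low}, this proves \eqref{limL}, and shows that
$i_e(q|\mu)=\Lambda^*(q)<+\infty$ for $q>0$.

\subsubsection*{Step 4. Properties of the limit}
By definition $\Lambda^*$ is convex and lower semicontinuous. It is
nonnegative because $\Lambda(0)=0$. If $0<q\le\bar q_e$, the Maxwellian
with energy $e(q/\bar q_e)^2$ lies in $\ms P_e$ and has $R_2=R_4=q$. Thus
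$\Lambda(\gamma)\ge(\ee^\gamma-1)q\ge\gamma q$ for all $\gamma$, and
$\Lambda^*(q)=0$. It follows that $\Lambda^*(0)=0=i_e(0|\mu)$. Being finite,
convex and zero near the origin, $\Lambda^*$ is continuous on
$[0,+\infty)$.

\subsubsection*{Step 5. $\Gamma$-convergence}
Items (i) and (ii) follow from the second bound in \eqref{low}, since
$\Lambda^*$ is continuous and $\Lambda^*(q)\ge q-\Lambda(1)$. By \eqref{m},
$H(m)<+\infty$ and $\ms I_{e,T}(q|m)\le L_T(q|m)$. For $q>0$, item (iii) is
then a consequence of \eqref{limL}, with $q_T=q$. For $q=0$, use this case
to choose $T_n\uparrow\infty$ such that
$T^{-1}\ms I_{e,T}(1/n|m)\le i_e(1/n)+1/n$ for $T\ge T_n$, and take
$q_T=1/n$ on $[T_n,T_{n+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:static}]
For each density $f\in\ms P_e$,
\[
\Lambda^*(q)\le\sup_\gamma\{\gamma q-\ee^\gamma R_4(f)+R_2(f)\}=S_f(q),
\]
so $i_e\le i_e^+$. The argument of Step~3 shows that every finite convex
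function below $i_e^+$ is below $\Lambda^*$. Hence $i_e$ is the convex
envelope. For $\gamma\ge0$, the bound $R_4\le R_2$ gives
$\Lambda(\gamma)\le(\ee^\gamma-1)\hat q_e$, and optimising over
$\gamma\ge0$ yields $i_e\ge i_e^-$.

The function $\nu(v)=\int B\,M_e(\de v_*)\de\omega$ is even and grows
linearly, so it is not a linear combination of $1,v,|v|^2$. There is
therefore a bounded $\chi$, orthogonal to these functions in $L^2(M_e)$,
with $M_e(\chi\nu)>0$. For small $\eta>0$ the density $(1+\eta\chi)M_e$
lies in $\ms P_e$, and
\[
R_4\big((1+\eta\chi)M_e\big)=\bar q_e+\eta M_e(\chi\nu)+O(\eta^2).
\]
Thus $\hat q_e>\bar q_e$. Finally, if $i_e(q)=0$, then
$\gamma q\le\Lambda(\gamma)$ for all $\gamma$, and Lemma~\ref{l:max} below,
with $\ell=+\infty$, gives $q\le\bar q_e$.
\end{proof}

\section{Second order asymptotics}

It remains to examine the static problem in \eqref{Lambda} near $\gamma=0$.

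\begin{lemma}\label{l:max}
Let $q\ge0$ and $\ell\in(0,+\infty]$. Suppose that
\begin{equation}\label{hyp}
\gamma q\le\sup\big\{\ee^\gamma R_4(f)-R_2(f):\ f\in\ms P_e,\
H(f)\le\ell\big\}\qquad\text{for all }\gamma\in\bb R .
\end{equation}
Then $q\le\bar q_e$ and $j_e(q)\le\ell$.
\end{lemma}

\begin{proof}
Write
$D(f)=R_2(f)-R_4(f)=\frac14\int B(\sqrt{ff_*}-\sqrt{f'f_*'})^2\de\lambda$.
For $\gamma\ne0$ choose $f_\gamma$ with $H(f_\gamma)\le\ell$ and
\[
\gamma q-\gamma^2\le(\ee^\gamma-1)R_2(f_\gamma)-\ee^\gamma D(f_\gamma).
\]
Then $D(f_\gamma)\to0$ as $\gamma\to0$. Let $\mu_-$ and $\mu_+$ be cluster
points of $f_\gamma$ as $\gamma\uparrow0$ and as $\gamma\downarrow0$. Drop
the last term and divide by $\gamma$. In the limit,
\begin{equation}\label{pm}
R_2(\mu_-)\le q\le R_2(\mu_+),\qquad H(\mu_\pm)\le\ell .
\end{equation}

We show that $\mu=\mu_\pm$ is a Maxwellian, possibly degenerate. By the
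Cauchy--Schwarz inequality,
$\int B|ff_*-f'f_*'|\de\lambda\le C\sqrt{D(f)}$. Hence
$B\,\mu(\de v)\mu(\de v_*)\de\omega$ is $\Upsilon$-invariant. The factor $B$
can be removed, since it is invariant and $\Upsilon$ is the identity on
$\{B=0\}$. So $\mu\otimes\mu$ is invariant under the collision map for
almost every $\omega$ and, by continuity, for every $\omega$. The same is
true of $u\otimes u$, where $u=\mu*M_e$ is smooth and positive.

We finish with the classical argument for collision invariants, see
\cite{CIP}. The invariance of $u\otimes u$ means that
\[
u(v)\,u(v+x+y)=u(v+x)\,u(v+y)\qquad\text{whenever }x\perp y .
\]
The Hessian of $\log u$ therefore vanishes on orthogonal pairs, and is a
multiple $\kappa(v)$ of the identity. Taking $i\ne j$, we find
$\partial_j\kappa=\partial_i(\partial_i\partial_j\log u)=0$. Thus $u$ is a
centred Maxwellian and, by Fourier transform, $\mu_\pm=M_{e_\pm}$ with
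$0\le e_\pm\le e$.

Now \eqref{pm} gives $q\le\bar q_e$ and $e_-\le e(q/\bar q_e)^2$, whence
$\ell\ge\frac d2\log(e/e_-)\ge j_e(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:second}]
Equi-coercivity follows from \eqref{low} and
$\Lambda^*(q)\ge q-\Lambda(1)$.

\subsubsection*{$\Gamma$--$\liminf$}
Let $q_T\to q$, and let $\ell$ be a real number larger than
$\liminf_T\ms I_{e,T}(q_T|M_e)$. Along a sequence $T\to\infty$ there are
paths with $\bs Q(1)=Tq_T$ and $H(\pi_0)+J_{e,T}(\bs\pi,\bs Q)<\ell$. Apply
Proposition~\ref{p:ent} on $[0,t]$ with $\gamma=0$, use $G_\theta\le R_2$,
and let $\theta\uparrow1$. This gives
\[
\sup_{t\le T}H(\pi_t)\le H(\pi_0)+J_{e,T}(\bs\pi,\bs Q)<\ell .
\]
Apply the proposition again, on $[0,T]$, with $\theta=1/2$ and the
restricted supremum. Dividing by $T$ and letting $T\to\infty$, we obtain
\eqref{hyp}. By Lemma~\ref{l:max}, $j_e(q)\le\ell$.

\subsubsection*{$\Gamma$--$\limsup$}
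We may assume $0<q\le\bar q_e$, since otherwise $j_e(q)=+\infty$. Let
$e'=e(q/\bar q_e)^2$. The path $\pi_t=M_{e'}$, $\bs Q=\bs Q^\pi$ has zero
dynamical cost and $\bs Q(1)=Tq$. Therefore
$\ms I_{e,T}(q|M_e)\le H(M_{e'})=j_e(q)$ for every $T$.
\end{proof}

\end{document}
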